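\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lone}{L^{(1)}_{\gamma,2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The one-particle Lieb-Thirring constant in dimension two]{A short proof of the
asymptotics of the one-particle Lieb-Thirring constant in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baur, which expands the two-dimensional one-particle
Lieb-Thirring constant to three terms as $\gamma\to0$ and describes the limiting shape of the
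optimal potential. The shape follows from Gronwall's lemma for the radial Euler-Lagrange equation.
The upper and the lower bound on the constant then come from a single Cauchy-Schwarz inequality in
$H^1(\R^2)$. No estimate on the decay of the optimizer is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

For $\gamma>0$ and a nonzero potential $0\le V\in L^{1+\gamma}(\R^2)$, denote by $\lambda_1<0$ the
lowest eigenvalue of $-\Delta-V$ in $L^2(\R^2)$. The one-particle Lieb-Thirring constant is
\begin{equation}\label{eq:L1}
  \Lone:=\sup_{V}\frac{|\lambda_1|^\gamma}{\int_{\R^2}V^{1+\gamma}\,dx}.
\end{equation}
The quotient does not change under translations or under the rescaling
$V\mapsto\alpha^2V(\alpha\,\cdot)$, and we call $V$ optimal if it attains the supremum. Problems
of this type go back to Keller \cite{Keller} and to Lieb and Thirring \cite{LT}. Replacing
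$|\lambda_1|^\gamma$ by the sum over all negative eigenvalues gives the Lieb-Thirring constant
$L_{\gamma,2}\ge\Lone$. This inequality is strict for $\gamma>1$ \cite{FGL}, while equality is
conjectured for $0<\gamma\le1$; see the survey \cite{Frank}.

In the plane even very shallow wells have a bound state \cite{Simon}, and $\Lone$ diverges as
$\gamma\to0$. Baur \cite[Theorem 1.1]{Baur} recently described this divergence as follows.

\begin{theorem}[Baur]\label{thm:main}
Let $\gamma_E$ denote the Euler-Mascheroni constant. As $\gamma\to0$,
\begin{equation}\label{eq:main}
  \Lone=\frac{1}{4\pi e}\bigg(\frac1\gamma+\ln\frac1\gamma+1-2\gamma_E+o(1)\bigg).
\end{equation}
Moreover, optimal potentials $V_\gamma$ satisfy, after a suitable translation and rescaling,
\begin{equation}\label{eq:profile}
  V_\gamma(x)=4\gamma\,(1+|x|^2)^{-2}\,(1+o(1))\qquad\text{locally uniformly on }\R^2.
\end{equation}
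\end{theorem}

The purpose of this note is to give a simpler proof. It is classical that
$\Lone=\|Q\|_{H^1}^{-2}$, where $Q$ is the ground state of $-\Delta Q+Q=Q^{1+2/\gamma}$. As
$\gamma\to0$, this function develops a peak at some small length scale $\eps$. The proof in
\cite{Baur} computes $\eps$ and $Q(0)$ to high precision from a Green representation and a Pohozaev
identity. For this it needs a chain of a priori bounds, a uniform decay estimate on exponentially
large balls, the limits of three integrals, and exponential bounds on two remainders.

We avoid these steps by not computing $\eps$ at all. We pair $Q$ with an explicit probability
density of width $\eps$ and apply the Cauchy-Schwarz inequality in $H^1$. This bounds $\Lone$ from
above by a known factor times $te^{-\gamma t}$, where $t\approx\ln\eps^{-2}$. Whatever the value of
$t$ may be, $te^{-\gamma t}\le1/(e\gamma)$, and this is already accurate to three terms. The case
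of equality in the same Cauchy-Schwarz inequality gives the matching lower bound. We quote only the
existence, regularity and radial symmetry of $Q$ for fixed $\gamma$, and the expansion of the
Bessel function $K_0$ at the origin. In particular, we do not use the sharp logarithmic
Hardy-Littlewood-Sobolev inequality \cite{CL}, which is a consequence of \eqref{eq:main}, as
observed in \cite[Section 2]{Baur}.

Several ingredients come from earlier work. The lower bound is Baur's
\cite[Proposition 2.1]{Baur}, and we reprove it with his trial profile. The study of large
exponents in planar domains was begun by Ren and Wei \cite{RW}. The rescaling that leads to the
Liouville equation is that of Adimurthi and Grossi \cite{AG} and El Mehdi and Grossi \cite{EG}, and
it is also used in \cite{Baur}. The leading term of \eqref{eq:main} is equivalent to the known
limit $qS_q\to8\pi e$ for the Sobolev constants \eqref{eq:S} below; see \cite{CTZ,CD}. The
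monotone energy in Lemma \ref{lem:energy} is a standard tool for radial equations; see for instance
\cite{BLP}. Finally, bounding the energy of a concentrating family from one side, using only its
local profile and a Green function, is a familiar strategy for Moser-Trudinger functionals
\cite{DJLW}. What we add is the Cauchy-Schwarz argument of Section \ref{sec:proof}, which reduces
the upper bound to the local convergence of the profile.

Integrals without limits are over $\R^2$, functions are real-valued, and
$\|u\|_{H^1}^2=\int(|\nabla u|^2+u^2)\,dx$. We identify radial functions with functions of
$r=|x|$.

\section{Lower bound on $\Lone$}

It is convenient to set
\[
  \Lambda_\gamma:=\frac{1}{4\pi e}\,\gamma^{-1-\gamma}\,e^{(1-2\gamma_E)\gamma}.
\]
Since $\gamma^{-\gamma}=1+\gamma\ln\frac1\gamma+o(\gamma)$, the expansion \eqref{eq:main} is
equivalent to $\Lone=\Lambda_\gamma(1+o(\gamma))$. We first prove one half of this.

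\begin{proposition}\label{prop:lower}
As $\gamma\to0$, we have $\Lone\ge\Lambda_\gamma\,(1+o(\gamma))$.
\end{proposition}

Define
\[
  \varphi(x):=\frac{1}{\pi(1+|x|^2)^2},\qquad
  \varphi_\eps(x):=\eps^{-2}\varphi(x/\eps),\qquad W(x):=\ln(1+|x|^2).
\]
The substitution $v=1+|x|^2$ gives
\begin{equation}\label{eq:integrals}
  \int\varphi\,dx=1,\qquad
  \int\varphi^{1+\gamma}\,dx=\frac{\pi^{-\gamma}}{1+2\gamma},\qquad
  \int W\varphi\,dx=\int_1^\infty\frac{\ln v}{v^2}\,dv=1 .
\end{equation}
Note also that $\int|x|\varphi\,dx<\infty$. Let
\[
  u_\eps:=(-\Delta+1)^{-1}\varphi_\eps,\qquad
  E(\eps):=\|u_\eps\|_{H^1}^2=\int u_\eps\varphi_\eps\,dx>0 .
\]
Since $\int u\varphi_\eps\,dx=\langle u,u_\eps\rangle_{H^1}$, the Cauchy-Schwarz inequality reads
\begin{equation}\label{eq:CS}
  \Big(\int u\varphi_\eps\,dx\Big)^2\le E(\eps)\,\|u\|_{H^1}^2,\qquad u\in H^1(\R^2),
\end{equation}
with equality for $u=u_\eps$. Both bounds on $\Lone$ rest on \eqref{eq:CS} and the following
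computation.

\begin{lemma}\label{lem:E}
As $\eps\to0$,
\[
  4\pi E(\eps)=\ln\frac{4}{\eps^2}-1-2\gamma_E+O(\eps).
\]
\end{lemma}

\begin{proof}
The operator $(-\Delta+1)^{-1}$ has the kernel $\frac1{2\pi}K_0(|x-y|)$. The function $K_0$ is
bounded away from the origin, and $K_0(\rho)=\ln\frac2\rho-\gamma_E+O(\rho^2|\ln\rho|)$ as
$\rho\to0$ \cite[(10.31.2)]{DLMF}. Hence $|K_0(\rho)-\ln\frac2\rho+\gamma_E|\le C\rho$ for all
$\rho>0$. As $\varphi$ has a finite first moment,
\begin{align*}
  2\pi E(\eps)&=\iint K_0(\eps|x-y|)\,\varphi(x)\varphi(y)\,dx\,dy\\
  &=\ln\frac2\eps-\gamma_E-\iint\ln|x-y|\,\varphi(x)\varphi(y)\,dx\,dy+O(\eps).
\end{align*}
The mean of $\ln|x-y|$ over the circle $|y|=\rho$ is $\ln\max\{|x|,\rho\}$, and
$\int_{|y|>\rho}\varphi\,dy=(1+\rho^2)^{-1}$. Therefore
\[
  \int\ln|x-y|\,\varphi(y)\,dy=\ln|x|+\int_{|x|}^\infty\frac{d\rho}{\rho(1+\rho^2)}=\frac12W(x),
\]
and the last double integral equals $\frac12$ by \eqref{eq:integrals}.
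\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $V=\varphi_\eps/E(\eps)$. By Jensen's inequality and the case of equality in \eqref{eq:CS},
\[
  \int Vu_\eps^2\,dx\ge\frac1{E(\eps)}\Big(\int u_\eps\varphi_\eps\,dx\Big)^2=\|u_\eps\|_{H^1}^2 .
\]
The variational principle gives $\lambda_1\le-1$, so by \eqref{eq:integrals},
\[
  \Lone\ge\frac{E(\eps)^{1+\gamma}}{\int\varphi_\eps^{1+\gamma}\,dx}
  =\frac{1+2\gamma}{4\pi}\Big(\frac{\eps^2}{4}\Big)^{\gamma}\big(4\pi E(\eps)\big)^{1+\gamma}.
\]
Now choose $\eps$ such that $\ln\frac4{\eps^2}=\frac1\gamma+1+2\gamma_E$. Then
$(\eps^2/4)^\gamma=e^{-1-(1+2\gamma_E)\gamma}$, and Lemma \ref{lem:E} gives
$4\pi E(\eps)=\gamma^{-1}(1+o(\gamma))$. Since $1+2\gamma=e^{2\gamma}(1+o(\gamma))$, the
right-hand side equals $\Lambda_\gamma(1+o(\gamma))$.
\end{proof}

\section{Asymptotic expansion of $\Lone$}

\subsection{The Sobolev optimizer}

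For $\gamma>0$ put $q:=2+2/\gamma$ and
\begin{equation}\label{eq:S}
  S_q:=\inf_{0\ne u\in H^1(\R^2)}\frac{\|u\|_{H^1}^2}{\|u\|_{L^q}^2}.
\end{equation}
We use the following classical facts \cite{Strauss,Weinstein,GNN}. The infimum is positive and is
attained by a nonnegative function. After a translation and multiplication by a constant, every
nonnegative minimizer is a positive, radial, decreasing function $Q\in C^2(\R^2)$ which tends to
zero at infinity and solves
\begin{equation}\label{eq:EL}
  -\Delta Q+Q=Q^{1+2/\gamma}.
\end{equation}
Such a $Q$ is unique \cite{Kwong}, but our estimates do not depend on this. For completeness we
recall the well-known link with \eqref{eq:L1}; compare \cite{LT,Frank}.

\begin{proposition}\label{prop:Q}
We have $\Lone=\|Q\|_{H^1}^{-2}$. The optimal potentials are the translates and rescalings of
$Q^{2/\gamma}$.
\end{proposition}

\begin{proof}
By \eqref{eq:EL}, $\|Q\|_{H^1}^2=\int Q^q\,dx$, and so both sides equal $S_q^{1+\gamma}$. Given a
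potential $V$, rescale it so that $\lambda_1=-1$, and let $u\ge0$ be its ground state. H\"older's
inequality gives
\[
  S_q\|u\|_{L^q}^2\le\|u\|_{H^1}^2=\int Vu^2\,dx\le\|V\|_{L^{1+\gamma}}\|u\|_{L^q}^2 .
\]
Thus $\Lone\le S_q^{-1-\gamma}$. This value is attained by $V=Q^{2/\gamma}$, which has the
eigenvalue $-1$ and satisfies $\int V^{1+\gamma}\,dx=\int Q^q\,dx$. Conversely, if $V$ is optimal,
then equality holds throughout, so $u$ is a minimizer of \eqref{eq:S}. After a translation, $u$ is
a multiple of $Q$ and $V=(-\Delta u+u)/u=Q^{2/\gamma}$.
\end{proof}

\subsection{The rescaled optimizer}

Define the length $\eps=\eps(\gamma)>0$ and the radial function $w=w_\gamma$ by
\begin{equation}\label{eq:rescale}
  \eps^2Q(0)^{2/\gamma}=4\gamma,\qquad Q(\eps x)=Q(0)\big(1-\gamma w(x)\big).
\end{equation}
Then $w(0)=0$ and $0\le w<1/\gamma$, and \eqref{eq:EL} becomes
\begin{equation}\label{eq:w}
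  \Delta w=(1-\gamma w)\Big(4(1-\gamma w)^{2/\gamma}-\frac{\eps^2}{\gamma}\Big).
\end{equation}
We will compare $w$ with $W$, which solves the Liouville equation $\Delta W=4e^{-2W}$ with
$W(0)=0$. The next lemma contains the only a priori bounds that we need.

\begin{lemma}\label{lem:energy}
For every $\gamma>0$ we have $\eps\le2\gamma$ and $0\le w(x)\le2|x|$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the function
\[
  H(r):=Q'(r)^2+\frac{\gamma}{1+\gamma}\,Q(r)^{2+2/\gamma}-Q(r)^2
\]
satisfies $H'=-2(Q')^2/r\le0$. Since $H\ge-Q^2$ and $Q$ vanishes at infinity, $H(0)\ge0$. Using
$Q'(0)=0$ and \eqref{eq:rescale}, we find
\[
  Q(0)^2\le H(0)+Q(0)^2\le\gamma\,Q(0)^{2+2/\gamma}=\Big(\frac{2\gamma}{\eps}\Big)^2Q(0)^2 .
\]
This proves $\eps\le2\gamma$. It also gives
$(Q')^2\le H+Q^2\le H(0)+Q(0)^2\le(2\gamma/\eps)^2Q(0)^2$, that is, $|w'|\le2$.
\end{proof}

\begin{lemma}\label{lem:limit}
For every $R>0$ we have $w=W+O(\gamma)$ uniformly on $\{|x|\le R\}$ as $\gamma\to0$.
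\end{lemma}

\begin{proof}
Constants in this proof may depend on $R$. By Lemma \ref{lem:energy}, $\eps^2/\gamma\le4\gamma$
and $0\le w\le2R$ on $[0,R]$. Hence
\begin{equation}\label{eq:exp}
  (1-\gamma w)^{2/\gamma}=e^{-2w}\,(1+O(\gamma))\qquad\text{on }[0,R],
\end{equation}
and \eqref{eq:w} gives $\Delta w=4e^{-2w}+O(\gamma)$ there. As $w,W\ge0$, the difference $h:=w-W$
satisfies $|\Delta h|\le8|h|+C\gamma$ on $[0,R]$. Now $h(0)=0$ and
$h'(r)=\frac1r\int_0^r\Delta h(\rho)\,\rho\,d\rho$, so
\[
  |h(r)|\le R\int_0^r|\Delta h(\rho)|\,d\rho\le CR^2\gamma+8R\int_0^r|h(\rho)|\,d\rho,
  \qquad0\le r\le R.
\]
Gronwall's lemma yields $|h|\le CR^2e^{8R^2}\gamma$ on $[0,R]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:Q}, any optimal potential can be translated and rescaled into
\[
  V_\gamma(x)=\eps^2Q(\eps x)^{2/\gamma}=4\gamma\,\big(1-\gamma w(x)\big)^{2/\gamma}.
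\]
By \eqref{eq:exp} and Lemma \ref{lem:limit}, this equals $4\gamma e^{-2W(x)}(1+O(\gamma))$ locally
uniformly. This proves \eqref{eq:profile}, even with $O(\gamma)$ in place of $o(1)$.

In view of Proposition \ref{prop:lower}, it remains to show that
$\Lone\le\Lambda_\gamma(1+o(\gamma))$. We apply \eqref{eq:CS} to $u=Q$, with $\eps$ as in
\eqref{eq:rescale}. Together with Proposition \ref{prop:Q}, this gives
\begin{equation}\label{eq:key}
  \Lone=\frac1{\|Q\|_{H^1}^2}\le\frac{E(\eps)}{\big(\int Q\varphi_\eps\,dx\big)^2}
  =\frac{E(\eps)}{Q(0)^2}\,\Big(1-\gamma\int w\varphi\,dx\Big)^{-2}.
\end{equation}
Since $w\to W$ pointwise and $0\le w\varphi\le2|x|\varphi\in L^1(\R^2)$, dominated convergence and
\eqref{eq:integrals} show that $\int w\varphi\,dx\to1$. The last factor in \eqref{eq:key} is
therefore $e^{2\gamma+o(\gamma)}$.

Next, put $t:=4\pi E(\eps)$. As $\eps\le2\gamma\to0$, Lemma \ref{lem:E} gives
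$\eps^2/4=e^{-t-1-2\gamma_E+o(1)}$. By \eqref{eq:rescale},
\begin{equation}\label{eq:height}
  \frac1{Q(0)^2}=\Big(\frac{\eps^2}{4\gamma}\Big)^\gamma
  =\gamma^{-\gamma}\,e^{-\gamma t}\,e^{-(1+2\gamma_E)\gamma+o(\gamma)}.
\end{equation}
Inserting these two facts into \eqref{eq:key}, we obtain
\begin{equation}\label{eq:final}
  \Lone\le\frac{te^{-\gamma t}}{4\pi}\,\gamma^{-\gamma}\,e^{(1-2\gamma_E)\gamma+o(\gamma)}
  =\gamma t\,e^{1-\gamma t}\,\Lambda_\gamma\,(1+o(\gamma)).
\end{equation}
Finally, $ye^{1-y}\le1$ for every $y>0$. Hence $\Lone\le\Lambda_\gamma(1+o(\gamma))$, and
\eqref{eq:main} follows. \qed

\begin{remark}
The size of $\eps$ can be read off afterwards. Proposition \ref{prop:lower} and \eqref{eq:final}
force $\gamma t\,e^{1-\gamma t}\to1$, and hence $\gamma t\to1$. Thus
$\ln\frac1\eps\sim\frac1{2\gamma}$, and $Q(0)\to\sqrt e$ by \eqref{eq:height}. Further terms of
these two expansions are computed in \cite{Baur}. They are not part of Theorem \ref{thm:main}, and
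we do not recover them here.
\end{remark}

\section*{AI usage declaration}

The argument and the text of this note were produced by an AI system.

\end{document}
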